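\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\mR{\mathbb R}
\def\mE{\mathbb E}
\def\mP{\mathbb P}
\def\sA{\mathscr A}
\def\sL{\mathscr L}
\def\sC{\mathscr C}
\def\cR{\mathcal R}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\def\bC{\mathbf C}
\def\p{\partial}
\def\eps{\varepsilon}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\dif{\mathrm d}
\def\1{\mathbf 1}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Schauder's estimate in the full range]{Schauder's estimate for nonlocal kinetic equations in the full range of exponents}
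\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schauder's estimate for the degenerate equation
$$
\p_tu=\sL u+b^{(1)}\cdot\nabla_xu+b^{(2)}\cdot\nabla_vu+f,\quad u(0)=0,
$$
where $\sL$ is a L\'evy-type operator in $v$ of any order $\alpha\in(0,2]$. This confirms a conjecture of Hao, Wu and Zhang, who treated $\alpha\in(1,2)$. The L\'evy measures may be singular and nonsymmetric, and $b^{(1)}$ need only be Lipschitz and monotone in $v$. Counterexamples show that the range of H\"older exponents is optimal, endpoints included. The proof uses the maximum principle instead of heat kernel estimates, and it also covers Kolmogorov chains of any length. As an application, we obtain pathwise uniqueness for degenerate SDEs with H\"older drifts driven by $\alpha$-stable processes, for all $\alpha\in(0,2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

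Let $T>0$ and $\lambda\ge0$. We study the following equation for $u=u(t,x,v)$ on $[0,T]\times\mR^{2d}$:
\begin{equation}\label{Kin}
\p_tu=\sL u+b^{(1)}\cdot\nabla_xu+b^{(2)}\cdot\nabla_vu-\lambda u+f,\quad u(0)=0.
\end{equation}
The operator $\sL$ has order $\alpha$ and acts on $v$ only. The basic example is
\begin{equation}\label{Kappa}
\sL u(x,v)=\int_{\mR^d}\big(u(x,v+w)+u(x,v-w)-2u(x,v)\big)\frac{\kappa(t,x,v,w)}{|w|^{d+\alpha}}\dif w,
\end{equation}
with $\kappa$ even in $w$ and bounded between two positive constants. The dependence of $b^{(1)}$ on $v$ carries the smoothing effect of $\sL$ over to $x$, and one expects the estimate
\begin{equation}\label{Sch}
\|u\|_{L^\infty([0,T];\bC^{(\alpha+\gamma)/(1+\alpha)}_x\cap\bC^{\alpha+\beta}_v)}
\le C\|f\|_{L^\infty([0,T];\bC^{\gamma/(1+\alpha)}_x\cap\bC^{\beta}_v)}.
\end{equation}

\medskip

For second order operators, estimates of this kind go back to Lunardi \cite{Lu}. Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM1} proved them for $\gamma=\beta$ and chains with nonlinear drifts. For the operator \eqref{Kappa}, Hao, Wu and Zhang \cite[Theorem 6.3]{HWZ} proved \eqref{Sch} when $\alpha\in(1,2)$, $\beta\in(0,1)$, $\gamma\in[\beta,1+\alpha)$ and $\nabla_vb^{(1)}$ is H\"older continuous. Their proof integrates the Taylor remainder of $b^{(1)}$ against a heat kernel, which has moments only of order less than $\alpha$. They observed that it extends to $\alpha>(\sqrt5-1)/2$ if $b^{(1)}=v+F(t,x)$, and to all $\alpha$ if $(b^{(1)},b^{(2)})=(v,0)$. They conjectured that the moment restriction can be removed in general \cite[Remark 6.10]{HWZ}.

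Marino \cite{Ma} treated chains of length $n$ with symmetric stable noise, linear coupling and $\gamma=\beta$, and indicated an extension to nonlinear coupling. He assumes $\alpha+\beta\in(1,2)$ and, if $\alpha<1$, also $\beta<\alpha$ and $1-\alpha<(\alpha-\beta)/(1+(n-1)\alpha)$. Interior estimates for $b^{(1)}=v$ and general kernels are due to Imbert and Silvestre \cite{IS}, see also \cite{Lo}. For nondegenerate equations a similar moment restriction appears in \cite{CMP}. There it was recently removed by Li and Zhao \cite{LZ}.

\medskip

Our main purpose is to determine exactly when \eqref{Sch} holds. Let $\alpha\in(0,2]$, $\beta\in(0,1)$ and $0<\gamma\le\sigma<1+\alpha$. Suppose that $\kappa$ and $b^{(2)}$ have the same H\"older exponents as $f$. Suppose that $b^{(1)}$ is $\sigma/(1+\alpha)$-H\"older in $x$, and Lipschitz and monotone in $v$ in the sense of {\bf(H3)} below. We show in Theorems \ref{ThKin} and \ref{ThSharp} that \emph{estimate \eqref{Sch} holds for all such coefficients, with $C$ depending on them only through their bounds, if and only if}
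\begin{equation}\label{Range}
\alpha+\beta>1,\qquad \gamma\ge\beta,\qquad \sigma>1.
\end{equation}
This settles the conjecture of \cite{HWZ}, and it weakens the hypotheses in the known range as well. No continuity of $\nabla_vb^{(1)}$ is needed, which to our knowledge is new even for $\alpha=2$. The L\'evy measure may be singular and nonsymmetric, and its large jumps need not have any moment. The estimate with $\gamma=\beta$ holds for chains of any length, without the restrictions of \cite{Ma} (Theorem \ref{ThChain}).

\medskip

Here is the idea of the proof. At frequency $N$ in $v$, the operator $\sL$ damps at rate $N^\alpha$. This is the frequency-localized maximum principle of Wang and Zhang \cite{WZ}, in the angular form of \cite{LZ}. The new point is a maximum principle for the degenerate variable. Suppose that $g$ solves the homogeneous equation and has $x$-frequencies close to $\xi$, where $|\xi|\asymp N^{1+\alpha}$. For a suitable $h$ of length $\rho/N$, put
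$$
W(x,v)=g(x,v)+\ii\,g(x,v+h),\qquad \mu=\xi\cdot\big(b^{(1)}(x,v+h)-b^{(1)}(x,v)\big)\asymp\rho N^\alpha.
$$
Up to controllable errors, $W$ solves the same equation with the extra term $-\mu W/(1+\ii)$. The real part of $\mu/(1+\ii)$ is positive, so $W$ is damped. The quantity $|W|^2$ plays the role of Villani's hypocoercive functionals \cite{Vi}, but it is used pointwise. We never linearize the drift and never integrate against a heat kernel, so moments play no role.

\medskip

We also apply the estimate to degenerate SDEs with H\"older drifts. Pathwise uniqueness was proved in \cite[Theorem 7.1]{HWZ} for kinetic SDEs with $\alpha\in(1,2)$, and in \cite{CHM2} for chains driven by Brownian motion. Theorem \ref{ThSDE} gives it for chains driven by multiplicative stable noise of any index $\alpha\in(0,2)$.

\medskip

Section 2 fixes the function spaces and the assumptions. Section 3 contains the commutator estimates, and Section 4 the maximum principles. Schauder's estimates are proved in Section 5, and their sharpness in Section 6. Section 7 deals with SDEs. The following conventions are in force.
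\begin{itemize}
\item $A\lesssim B$ means $A\le CB$. Unless a subscript says otherwise, $C$ depends only on the dimensions, the exponents and the constant $c_0$ in the assumptions. It never depends on $T$ or $\lambda$.
\item Norms of time-dependent functions include the essential supremum over $t\in[0,T]$.
\item $[\sA_1,\sA_2]=\sA_1\sA_2-\sA_2\sA_1$, and $\ii=\sqrt{-1}$. Functions may be complex-valued, but $b$ is real.
\item $\sC^r$ and $\bC^r$ are the H\"older and H\"older--Zygmund spaces. A subscript, as in $\bC^r_x$, means regularity in that variable, uniformly in the others.
\end{itemize}

\section{Anisotropic H\"older--Zygmund spaces and assumptions}

Fix $\alpha\in(0,2]$ and $n\ge1$. Write $z=(x_1,\dots,x_n)\in\mR^{d_1}\times\dots\times\mR^{d_n}=\mR^m$, and put
$$
a_i:=1+(i-1)\alpha\quad(0\le i\le n),\qquad |z|_a:=\sum_{i=1}^n|x_i|^{1/a_i},\qquad N^az:=(N^{a_i}x_i)_{i=1}^n.
$$
We identify $h\in\mR^{d_i}$ with the vector of $\mR^m$ whose other blocks vanish, and set $\delta_hu(z):=u(z+h)-u(z)$. Let $\nabla_i$ be the gradient in $x_i$ and $D_i=-\ii\nabla_i$. The \emph{$x_i$-spectrum} of a function is the support of its Fourier transform in $x_i$.

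Let $\chi$ be a smooth radial function, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Define
$$
S^i_R:=\chi(D_i/R),\qquad \cR^i_0:=S^i_1,\qquad \cR^i_k:=S^i_{2^{ka_i}}-S^i_{2^{(k-1)a_i}}\quad(k\ge1).
$$
For $r>0$ let
$$
\|u\|_{r;i}:=\sup_{k\ge0}2^{kr}\|\cR^i_ku\|_\infty,\qquad \|u\|_r:=\sum_{i=1}^n\|u\|_{r;i},\qquad\text{and}\quad \|u\|_0:=\|u\|_\infty.
$$
The norm $\|\cdot\|_{r;i}$ is equivalent to that of $\bC^{r/a_i}_{x_i}$. We use the following standard facts (see \cite[Chapter 2]{BCD}). For $R\ge1$, $r>0$ and $\psi\in C_c^\infty(\mR^{d_i}\setminus\{0\})$,
\begin{gather}
\|u-S^i_Ru\|_\infty\lesssim R^{-r/a_i}\|u\|_{r;i},\qquad
\|\psi(D_i/R)u\|_\infty\lesssim_\psi R^{-r/a_i}\|u\|_{r;i},\label{LP1}\\
\|\nabla_iS^i_Ru\|_\infty\lesssim R^{1-r/a_i}\|u\|_{r;i}\qquad\text{if }r<a_i.\label{LP2}
\end{gather}
For $0<r'<r$ and $\eps>0$,
\begin{equation}\label{Int}
\|u\|_\infty\lesssim\|u\|_{r';i}\le\eps\|u\|_{r;i}+C_\eps\|u\|_\infty.
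\end{equation}
If $g$ has $x_i$-spectrum in $B(\xi,R)$, Bernstein's inequality gives
\begin{equation}\label{Ber}
\|\nabla_i(\e^{-\ii\xi\cdot x_i}g)\|_\infty=\|\nabla_ig-\ii\xi g\|_\infty\lesssim R\|g\|_\infty.
\end{equation}

If $\alpha<2$ and $\nu$ is a signed measure on $\mR^{d_1}\setminus\{0\}$, set
$$
\sL^\nu u:=\int\big(\delta_wu-\1_{\{\alpha\ge1,\,|w|\le1\}}w\cdot\nabla_1u\big)\nu(\dif w),\qquad
\nn{\nu}:=\sup_{0<r\le1}r^{\alpha-2}\int(|w|^2\wedge r^2)|\nu|(\dif w).
$$
If $\alpha=2$, then $\nu$ denotes a real symmetric matrix, $\nn\nu$ is its norm, and $\sL^\nu u:=\mathrm{tr}(\nu\nabla_1^2u)$.

\begin{lemma}\label{LeL}
If $R\ge1$ and $g$ has $x_1$-spectrum in $B(0,2R)$, then
$$
\|\sL^\nu g\|_\infty\lesssim\nn\nu R^\alpha\log(2R)\|g\|_\infty.
$$
\end{lemma}
\begin{proof}
For $\alpha=2$ this is Bernstein's inequality. For $\alpha<2$ we have
$$
|\delta_wg-\1_{\{|w|\le1/R\}}w\cdot\nabla_1g|\lesssim(R^2|w|^2\wedge1)\|g\|_\infty,
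$$
and the right side has $|\nu|$-integral at most $\nn\nu R^\alpha\|g\|_\infty$. Changing the compensator costs $CR\|g\|_\infty\int_I|w||\nu|(\dif w)$, where $I=\{|w|\le1/R\}$ if $\alpha<1$ and $I=\{1/R<|w|\le1\}$ if $\alpha\ge1$. Since $|\nu|(|w|\ge r)\le\nn\nu r^{-\alpha}$ for $r\le1$, the last integral is $\lesssim\nn\nu R^{\alpha-1}\log(2R)$.
\end{proof}

Given measurable coefficients $\nu_{t,z}\ge0$ and $b=(b_1,\dots,b_n)$, we consider
$$
\sA u:=\sL u+\sum_{i=1}^nb_i\cdot\nabla_iu,\qquad \sL u(t,z):=(\sL^{\nu_{t,z}}u)(t,z).
$$
Equation \eqref{Kin} corresponds to $n=2$, $(x_1,x_2)=(v,x)$ and $(b_1,b_2)=(b^{(2)},b^{(1)})$. Fix $c_0\ge1$, $\beta\in(0,1)$ and $\vartheta\in(0,\alpha)$, and put
$$
\sigma_i:=\beta\vee(a_{i-1}+\vartheta)<a_i,\qquad \eps_0:=(\beta\wedge\vartheta)/2.
$$
We write {\bf(H)} for the following three conditions, required for all $t,z,z'$.

\begin{enumerate}[\bf(H1)]
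\item $\nn{\nu_{t,z}}\le c_0$ and $\nn{\nu_{t,z}-\nu_{t,z'}}\le c_0|z-z'|_a^\beta$. If $\alpha=2$, then $\nu_{t,z}\ge c_0^{-1}I$. If $\alpha<2$, then
$$
\int_{|w|\le r}|\xi\cdot w|^2\nu_{t,z}(\dif w)\ge c_0^{-1}r^{2-\alpha}|\xi|^2,\qquad r\in(0,1],\ \xi\in\mR^{d_1}.
$$
\item $|b(t,0)|\le c_0$, and $b_i$ does not depend on $x_j$ for $j<i-1$. For $j\ge i$,
$$
|\delta_hb_i(t,z)|\le c_0|h|^{\sigma_i/a_j},\qquad h\in\mR^{d_j},\ |h|\le1.
$$
\item For $i\ge2$ and $h\in\mR^{d_{i-1}}$, we have $|\delta_hb_i(t,z)|\le c_0|h|$. For each unit vector $\xi\in\mR^{d_i}$ there is a unit vector $e\in\mR^{d_{i-1}}$, independent of $(t,z)$, such that
$$
\xi\cdot\delta_{re}b_i(t,z)\ge r/c_0,\qquad r>0.
$$
\end{enumerate}
These conditions allow $b$ to grow linearly, and they become weaker as $\vartheta$ decreases.

\begin{remark}\label{ReH}\rm
The operator \eqref{Kappa} corresponds to $\nu=2\kappa|w|^{-d-\alpha}\dif w$. Cylindrical, one-sided, truncated and tempered stable measures are also admissible. In \cite{HWZ} the matrix $\nabla_vb^{(1)}$ takes values in a compact convex set $\mathscr E$ of invertible matrices. This implies {\bf(H3)}: the convex set $\{M^{\top}\xi:M\in\mathscr E\}$ stays away from the origin, uniformly in $|\xi|=1$, and we may take for $e$ the direction of its point nearest to the origin.
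\end{remark}

\section{Commutator estimates}

In this section $t$ is fixed and omitted. For a Schwartz function $q$ on $\mR^m$ and $N\ge1$, put
\begin{equation}\label{DefQ}
q_N(y):=N^{\sum_ia_id_i}q(N^ay),\qquad Qu(z):=\int_{\mR^m}q_N(y)u(z+y)\dif y.
\end{equation}
Let $\omega_\sigma(y):=|y|_a^\sigma+|y|_a^{a_n}$. The first lemma is an elementary form of the Besov duality used in \cite{CHM1,Ma}.

\begin{lemma}\label{LeF}
Let $\sigma\in(0,a_i]$ and $k\ge0$. Let $F$ be a continuous function on $\mR^m\times\mR^m$ such that each $F(y,\cdot)$ has $x_i$-spectrum in the support of the symbol of $\cR^i_k$. Assume that
$$
|F(y,z)|\le M\omega_\sigma(y),\qquad |F(y+h,z)-F(y,z)|\le M\omega_\sigma(h)\quad\text{for }h\in\mR^{d_i}.
$$
Then, for all $z_0$,
$$
\Big|\int q_N(y)F(y,z_0+y)\dif y\Big|\lesssim_qM(N\vee2^k)^{-\sigma}.
$$
\end{lemma}
\begin{proof}
If $2^k\le N$, use $\int|q_N|\omega_\sigma\lesssim_qN^{-\sigma}$. Suppose $2^k>N$, so that $k\ge1$. There is a fixed Schwartz function $p$ on $\mR^{d_i}$ with integral zero such that
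$$
F(y,z)=\int p_k(h)F(y,z+h)\dif h,\qquad p_k(h):=2^{ka_id_i}p(2^{ka_i}h).
$$
Replacing $y$ by $y-h$ and using $\int p_k=0$, we write the integral to be estimated as
$$
\int p_k(h)\int\Big(q_N(y-h)F(y-h,z_0+y)-q_N(y)F(y,z_0+y)\Big)\dif y\,\dif h.
$$
The inner integral is bounded by
$$
M\|q\|_{L^1}\omega_\sigma(h)+M\int|q_N(y-h)-q_N(y)|\omega_\sigma(y)\dif y
\lesssim_qM\omega_\sigma(h)+MN^{a_i-\sigma}|h|(1+N^{a_i}|h|)^{a_n}.
$$
Integration against $|p_k|$ gives $C_qM(2^{-k\sigma}+N^{a_i-\sigma}2^{-ka_i})\le2C_qM2^{-k\sigma}$.
\end{proof}

For rough $u$ we define
\begin{equation}\label{Ser}
\sA u:=\sum_{k\ge0}\Big(\sL\cR^1_ku+\sum_{i=1}^nb_i\cdot\nabla_i\cR^i_ku\Big).
\end{equation}
This agrees with the pointwise definition if $\nabla u$ is bounded and H\"older continuous and $\|u\|_{r;1}<\infty$ for some $r>\alpha$.

\begin{lemma}\label{LeCom}
Assume {\bf(H)}. Let $s\in[0,\beta]$, $r=\alpha+s-\eps_0$ and $\|u\|_r<\infty$. The series \eqref{Ser} converges as a tempered distribution. When tested against $q$, its $k$-th term is $\lesssim_q2^{-ck}\|u\|_r$ for some $c>0$. Moreover,
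\begin{equation}\label{Com}
[Q,\sA]u=\sum_{i=2}^n\cM_iu+\cE u,\qquad \|\cE u\|_\infty\lesssim_qN^{-s}\|u\|_r,
\end{equation}
where
$$
\cM_iu(z):=-\int\delta_{y_{i-1}}b_i(z)\cdot\nabla_iq_N(y)\,u(z+y)\dif y.
$$
\end{lemma}
\begin{proof}
Fix $z_0$. With the convention $y_0=0$, split
$$
b_i(z_0+y)=b_i(z_0)+\delta_{y_{i-1}}b_i(z_0)+\big(b_i(z_0+y)-b_i(z_0+y_{i-1})\big),
$$
and write $\nu_{z_0+y}=\nu_{z_0}+(\nu_{z_0+y}-\nu_{z_0})$. Apply $Q$ to the $k$-th term of \eqref{Ser} and evaluate at $z_0$.

The parts with $b_i(z_0)$, $\nu_{z_0}$ and $\delta_{y_{i-1}}b_i(z_0)$ have coefficients independent of the variable being differentiated, so the derivatives can be moved onto $q_N$. For fixed $N$ and $z_0$ these parts are $O(2^{-kr}\|u\|_r)$. Their sum over $k$ is $\sA Qu(z_0)+\sum_{i\ge2}\cM_iu(z_0)$.

The remaining parts have the form $\int q_N(y)F(y,z_0+y)\dif y$, with
$$
F(y,z)=\big(\sL^{\nu_{z_0+y}-\nu_{z_0}}\cR^1_ku\big)(z)\quad\text{or}\quad
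F(y,z)=\big(b_i(z_0+y)-b_i(z_0+y_{i-1})\big)\cdot\nabla_i\cR^i_ku(z).
$$
In the first case, by {\bf(H1)} and Lemma \ref{LeL}, Lemma \ref{LeF} applies in the first block with $\sigma=\beta$ and $M\lesssim(1+k)2^{k(\alpha-r)}\|u\|_r$. In the second case, by {\bf(H2)}, it applies in the $i$-th block with $\sigma=\sigma_i$ and $M\lesssim2^{k(a_i-r)}\|u\|_r$. In both cases $s\le\sigma$, so
$$
(N\vee2^k)^{-\sigma}\le N^{-s}2^{k(s-\sigma)}.
$$
Since $a_i-r+s-\sigma_i=a_{i-1}-\sigma_i+\eps_0\le\eps_0-\vartheta$, these parts are bounded by
$$
C_qN^{-s}\|u\|_r\big((1+k)2^{k(\eps_0-\beta)}+2^{k(\eps_0-\vartheta)}\big).
$$
Summing over $k$ gives \eqref{Com}. The choice $N=1$, $z_0=0$ gives the statement about the series.
\end{proof}

Suppose that $Q=Q_1\cdots Q_n$, where $Q_l$ is a convolution in $x_l$ with kernel $q^l_N$. Moving $\nabla_i$ back onto $Q_iu$ and using {\bf(H3)}, we get
\begin{equation}\label{Main}
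\|\cM_iu\|_\infty\le c_0\Big(\prod_{l\ne i-1,i}\|q_N^l\|_{L^1}\Big)\Big(\int|h||q^{i-1}_N(h)|\dif h\Big)\|\nabla_iQ_iu\|_\infty.
\end{equation}

\section{Maximum principles for frequency-localized functions}

We assume {\bf(H)} throughout this section. Call $g$ \emph{regular} if
\begin{itemize}
\item $g(0)=0$ and $g$ is locally Lipschitz in $(t,z)$;
\item $g,\nabla g,\nabla^2g$ are bounded, and continuous in $z$;
\item outside a null set of times that does not depend on $z$, the derivative $\p_tg(t,z)$ exists.
\end{itemize}
Relations involving $\p_tg$ are understood outside such a null set. The last property holds if $g=\int_0^tH\dif t'$ with $H$ locally bounded and locally equicontinuous in $z$. To see this, apply Lebesgue's differentiation theorem on a countable dense set of points $z$.

\begin{lemma}\label{LeMax}
Let $\Phi$ be real and regular, and let $\mu,E\ge0$ be constants. If $\p_t\Phi\le\sA\Phi-\mu\Phi+E$, then $\Phi\le E\,(T\wedge\mu^{-1})$.
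\end{lemma}
\begin{proof}
The function $\Psi:=\Phi-E\int_0^t\e^{-\mu t'}\dif t'$ satisfies $\p_t\Psi\le\sA\Psi-\mu\Psi$. We show that $\Psi\le0$. Write $\sA=\sA'+\sL''$, where $\sL''$ contains the jumps with $|w|>1$. Their total mass is at most $c_0$. Since $b$ grows at most linearly, $\ell:=\e^{C_1t}(1+|z|^2)$ satisfies $\p_t\ell\ge\sA'\ell$ for large $C_1$.

For $\eps>0$, the function $M_\eps(t):=\sup_z(\Psi-\eps\ell)^+$ is Lipschitz, since the supremum may be restricted to a fixed compact set. For almost every $t$ with $M_\eps(t)>0$, we have at a maximum point $z_t$
$$
M_\eps'(t)=\p_t(\Psi-\eps\ell)(t,z_t)\le\big(\sA'(\Psi-\eps\ell)+\sL''\Psi\big)(t,z_t)\le c_0\sup_z\Psi^+(t,z).
$$
Integrate in time, let $\eps\to0$ and use Gronwall's inequality.
\end{proof}

If $g$ is regular and $G:=\p_tg-\sA g+\lambda g$, then $|g|^2$ is regular and
\begin{equation}\label{Sq}
\p_t|g|^2=\sA|g|^2-\Gamma(g)-2\lambda|g|^2+2\,\mathrm{Re}(\bar gG).
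\end{equation}
Here $\Gamma(g)=\int|\delta_wg|^2\nu_{t,z}(\dif w)$ if $\alpha<2$, and $\Gamma(g)=2\nabla_1\bar g\cdot\nu_{t,z}\nabla_1g$ if $\alpha=2$. In both cases $\Gamma(g)\ge0$.

The next lemma is a complex-valued version of the maximum principles of \cite{WZ,LZ}.

\begin{lemma}\label{LeV}
There is $\eta>0$ with the following property. Let $N\ge1$ and $1/2\le|\xi|\le2$. Let $g$ be regular with $x_1$-spectrum in $B(N\xi,\eta N)$, and suppose that $G:=\p_tg-\sA g+\lambda g$ is bounded. Then
$$
\|g\|_\infty\lesssim N^{-\alpha}\|G\|_\infty.
$$
\end{lemma}
\begin{proof}
By \eqref{Ber}, $|\delta_wg-(\e^{\ii N\xi\cdot w}-1)g|\lesssim\eta N|w|\|g\|_\infty$. Hence, for $|w|\le1/(2N)$,
$$
|\delta_wg|^2\ge\tfrac18N^2|\xi\cdot w|^2|g|^2-C\eta^2N^2|w|^2\|g\|_\infty^2.
$$
Integrating over these $w$ and using {\bf(H1)}, we obtain
$$
\Gamma(g)\ge cN^\alpha|g|^2-C\eta^2N^\alpha\|g\|_\infty^2.
$$
For $\alpha=2$ this inequality follows directly from \eqref{Ber}. Now \eqref{Sq} and Lemma \ref{LeMax} give
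$$
\|g\|_\infty^2\le C\eta^2\|g\|_\infty^2+CN^{-\alpha}\|g\|_\infty\|G\|_\infty,
$$
and it suffices to choose $\eta$ small.
\end{proof}

We come to the key lemma, which concerns the degenerate variables.

\begin{lemma}\label{LeX}
There is $\eta>0$ with the following property. Let $i\ge2$, $N,\Lambda\ge1$ and $2^{-a_i}\le|\xi|\le2$. Let $g$ be regular, with $x_i$-spectrum in $B(N^{a_i}\xi,\eta N^{a_i})$ and $x_l$-spectrum in $B(0,\Lambda N^{a_l})$ for $l<i$. Suppose that $G:=\p_tg-\sA g+\lambda g$ is bounded. Then for each $\rho\in(0,1]$ there is $h\in\mR^{d_{i-1}}$ with $|h|=\rho N^{-a_{i-1}}$ such that
\begin{equation}\label{Key}
\|g\|_\infty\le C\|\delta_hg\|_\infty+C\rho^{-1}N^{-\alpha}\|G\|_\infty+C_\Lambda\rho^{-1}N^{-\eps_0}\|g\|_\infty,
\end{equation}
where $C$ does not depend on $\rho$, $\Lambda$ or $N$.
\end{lemma}
\begin{proof}
Let $e$ be the vector given by {\bf(H3)} for $\xi/|\xi|$, and let $h:=\rho N^{-a_{i-1}}e$. Since $a_i-a_{i-1}=\alpha$, the real function $\mu(t,z):=N^{a_i}\xi\cdot\delta_hb_i(t,z)$ satisfies
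\begin{equation}\label{Mu}
c\rho N^\alpha\le\mu\le C\rho N^\alpha.
\end{equation}
Write $g^h(t,z):=g(t,z+h)$, and similarly $G^h$. For $l>i$, the coefficient $b_l$ does not depend on $x_{i-1}$. Translating the equation by $h$ therefore gives
$$
\p_tg^h=\sA g^h-\lambda g^h+\ii\mu g^h+G^h+H_1+H_2,
$$
where
$$
H_1:=\delta_hb_i\cdot(\nabla_ig^h-\ii N^{a_i}\xi g^h),\qquad
H_2:=\sL^{\nu_{t,z+h}-\nu_{t,z}}g^h+\sum_{l<i}\delta_hb_l\cdot\nabla_lg^h.
$$
By {\bf(H3)} and \eqref{Ber}, $\|H_1\|_\infty\lesssim\eta\rho N^\alpha\|g\|_\infty$. Since $|h|_a\le N^{-1}$, conditions {\bf(H1)}, {\bf(H2)}, Lemma \ref{LeL} and Bernstein's inequality give
$$
\|H_2\|_\infty\le C_\Lambda\Big(N^{\alpha-\beta}\log(2N)+\sum_{l<i}N^{a_l-\sigma_l}\Big)\|g\|_\infty\le C_\Lambda N^{\alpha-\eps_0}\|g\|_\infty.
$$

Put $W:=g+\ii g^h=(1+\ii)g^h-\delta_hg$. The term $\ii\mu g^h$ contributes $-\mu g^h$ to the equation for $W$, and $g^h=(W+\delta_hg)/(1+\ii)$. Thus
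$$
\p_tW=\sA W-\lambda W-\frac{\mu}{1+\ii}W+E,\qquad E:=G+\ii(G^h+H_1+H_2)-\frac{\mu}{1+\ii}\delta_hg.
$$
Since $2\,\mathrm{Re}\frac1{1+\ii}=1$, formula \eqref{Sq} and \eqref{Mu} yield
$$
\p_t|W|^2\le\sA|W|^2-c\rho N^\alpha|W|^2+2\|W\|_\infty\|E\|_\infty.
$$
By Lemma \ref{LeMax}, $\|W\|_\infty\lesssim\rho^{-1}N^{-\alpha}\|E\|_\infty$. Also $\sqrt2\|g\|_\infty\le\|W\|_\infty+\|\delta_hg\|_\infty$. We have proved \eqref{Key} with an additional term $C\eta\|g\|_\infty$ on the right. The constant in this term does not depend on $\eta,\rho,\Lambda,N$, so the term is absorbed for small $\eta$.
\end{proof}

\begin{remark}\label{ReVis}\rm
Let $\Delta$ be the Laplacian in $\mR^m$ and $\eps\in[0,1]$. The operator $\eps\Delta$ commutes with convolutions and translations, does not affect Lemma \ref{LeMax}, and adds a nonnegative term to $\Gamma$. Hence the above estimates, and the a priori estimates of the next section, hold for $\sA+\eps\Delta$ with the same constants.
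\end{remark}

\section{Schauder's estimates for nonlocal degenerate equations}

We now turn to the equation
\begin{equation}\label{PDE}
\p_tu=\sA u-\lambda u+f,\qquad u(0)=0,
\end{equation}
on $[0,T]\times\mR^m$, with $f$ bounded and measurable. Put $T_\lambda:=T\wedge\lambda^{-1}$.

\begin{definition}\label{DefSol}\rm
A \emph{solution} of \eqref{PDE} is a continuous function $u$ with $\|u\|_\alpha<\infty$ such that $u(t)=\int_0^t(\sA u-\lambda u+f)\dif t'$ as tempered distributions for every $t\in[0,T]$. Here $\sA u$ is given by \eqref{Ser}.
\end{definition}

The classical solutions of \cite[Definition 6.1]{HWZ} are solutions in this sense. Our first result is the estimate in the natural scale of the equation.

\begin{theorem}\label{ThChain}
Let $\alpha\in(0,2]$ and $n\ge1$, and assume {\bf(H)}. If $s\in[0,\beta]$ and $\|f\|_s<\infty$, then \eqref{PDE} has a unique solution, and
$$
\|u\|_\infty\le T_\lambda\|f\|_\infty,\qquad \|u\|_{\alpha+s}\lesssim(1+T_\lambda)\|f\|_s.
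$$
\end{theorem}

The next result allows a different exponent in each block.

\begin{theorem}\label{ThMix}
Assume {\bf(H)}. Let $\beta=s_1\le\dots\le s_n$ with $s_j<a_j$, and suppose that for each $j$,
\begin{equation}\label{Hs}
\nn{\nu_{t,z+h}-\nu_{t,z}}+|\delta_hb(t,z)|\le c_0|h|^{s_j/a_j},\qquad h\in\mR^{d_j},\ |h|\le1.
\end{equation}
Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $n=2$, and either $\alpha+\beta>1$ or $b_1=0$;
\item $s_j>a_{j-1}$ for all $j$.
\end{enumerate}
Then the solution of \eqref{PDE} satisfies
\begin{equation}\label{Mix}
\sum_{j=1}^n\Big(\|u\|_{\alpha+s_j;j}+\sup_{k\ge0}2^{ks_j}\|\cR^j_ku\|_\alpha\Big)\lesssim(1+T_\lambda)\sum_{j=1}^n\|f\|_{s_j;j}.
\end{equation}
\end{theorem}

For the kinetic equation these results read as follows.

\begin{theorem}\label{ThKin}
Let $\alpha\in(0,2]$, $\beta\in(0,1)$ and $0<\gamma\le\sigma<1+\alpha$ satisfy \eqref{Range}. Assume that $\sL$ satisfies {\bf(H1)}, that $b^{(1)}$ satisfies {\bf(H3)} in the variable $v$, and that $|b(t,0)|\le c_0$. Assume further that, for increments of length at most $1$ and with constant $c_0$,
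\begin{itemize}
\item $\nu$ (in the norm $\nn\cdot$) and $b^{(2)}$ are $\gamma/(1+\alpha)$-H\"older in $x$ and $\beta$-H\"older in $v$;
\item $b^{(1)}$ is $\sigma/(1+\alpha)$-H\"older in $x$.
\end{itemize}
Then for every $f\in L^\infty([0,T];\bC_x^{\gamma/(1+\alpha)}\cap\bC^\beta_v)$, equation \eqref{Kin} has a unique solution, and \eqref{Sch} holds with $C\lesssim1+T_\lambda$. If $b^{(2)}=0$, the condition $\alpha+\beta>1$ may be dropped.
\end{theorem}
\begin{proof}
Take $\vartheta=\min(\sigma-1,\alpha+\beta-1)$, or $\vartheta=\sigma-1$ if $b^{(2)}=0$. Apply Theorems \ref{ThChain} and \ref{ThMix}(a) with $(s_1,s_2)=(\beta,\gamma)$.
\end{proof}

By Remark \ref{ReH}, this contains \cite[Theorem 6.3]{HWZ}. We deduce Theorems \ref{ThChain} and \ref{ThMix} from two a priori estimates.

\begin{lemma}\label{LeA}
Assume {\bf(H)} and let $s\in[0,\beta]$. Every solution of \eqref{PDE} with $\|u\|_{\alpha+s}<\infty$ satisfies
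$$
\|u\|_{\alpha+s}\lesssim\|f\|_s+\|u\|_\infty.
$$
\end{lemma}
\begin{proof}
Put
$$
A_l:=\|u\|_{\alpha+s;l},\qquad A_{\le i}:=\sum_{l\le i}A_l,\qquad A_{>i}:=\sum_{l>i}A_l,\qquad Y:=\|f\|_s+\|u\|_{\alpha+s-\eps_0},
$$
and $\theta:=\frac12\min(1,\alpha/a_n)$. We claim that for every $i$ and every $\rho\in(0,1]$,
\begin{equation}\label{Tri}
A_i\le C\rho^\theta A_{\le i}+C_\rho(A_{>i}+Y),
\end{equation}
with $C$ independent of $\rho$.

(i) \emph{Localization.} Fix $i$. Let $k\ge1$ and $N=2^k$. The symbol of $\cR^i_k$ is $\phi(\cdot/N^{a_i})$, where $\phi$ is independent of $k$ and supported in $\{2^{-a_i}\le|\xi|\le2\}$. Fix a small $\eta$ for which Lemmas \ref{LeV} and \ref{LeX} hold. Write $\phi$ as a finite sum of functions $\psi\in C_c^\infty(\mR^{d_i}\setminus\{0\})$, each supported in a ball $B(\xi,\eta)$ with $2^{-a_i}\le|\xi|\le2$. This decomposition is fixed from now on. For one such $\psi$, put
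$$
Q_i:=\psi(D_i/N^{a_i}),\qquad Q_l:=S^l_{K_lN^{a_l}}\quad(l\ne i),\qquad
K_l:=\begin{cases}\rho^{-2(i-l)},&l<i,\\1,&l\ge i.\end{cases}
$$
The operator $Q:=Q_1\cdots Q_n$ has the form \eqref{DefQ}, with $q$ depending on $\rho$ but not on $N$. The $L^1$-norms of the kernels of the $Q_l$ do not depend on $\rho$ or $N$. Let $g:=Qu$. By \eqref{LP1},
\begin{equation}\label{E1}
\|Q_iu-g\|_\infty\lesssim\sum_{l\ne i}\|u-Q_lu\|_\infty\lesssim N^{-\alpha-s}(\rho^\theta A_{\le i}+A_{>i}).
\end{equation}

(ii) \emph{The equation for $g$.} By Lemma \ref{LeCom}, applied to $q$ and $\nabla q$, the function $Q\sA u$ and its gradient are locally bounded in $z$, uniformly in $t$. So $g$ is regular, and
$$
G:=\p_tg-\sA g+\lambda g=Qf+\sum_{l\ge2}\cM_lu+\cE u.
$$
We have $\|Qf\|_\infty\lesssim N^{-s}\|f\|_s$ and $\|\cE u\|_\infty\le C_\rho N^{-s}Y$. For $l\ge2$ we have $\alpha+s<a_l$, so \eqref{Main}, \eqref{LP1} and \eqref{LP2} give
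$$
\|\cM_lu\|_\infty\lesssim(K_{l-1}N^{a_{l-1}})^{-1}K_lN^{a_l-\alpha-s}A_l=\frac{K_l}{K_{l-1}}N^{-s}A_l.
$$
The ratio $K_l/K_{l-1}$ equals $\rho^2$ for $l\le i$ and $1$ for $l>i$. Hence
\begin{equation}\label{E2}
\|G\|_\infty\le N^{-s}\big(C\rho^2A_{\le i}+CA_{>i}+C_\rho Y\big).
\end{equation}

(iii) \emph{Damping.} We show that
\begin{equation}\label{E3}
N^{\alpha+s}\|g\|_\infty\le C\rho^\theta A_{\le i}+C_\rho(A_{>i}+Y).
\end{equation}
For $i=1$ this follows from Lemma \ref{LeV} and \eqref{E2}. For $i\ge2$ we use Lemma \ref{LeX} with $\Lambda=2K_1$. By \eqref{E2}, the second term on the right of \eqref{Key} is at most $N^{-\alpha-s}(C\rho A_{\le i}+C_\rho(A_{>i}+Y))$. The third is at most $C_\rho N^{-\alpha-s}Y$, because
$$
\|g\|_\infty\lesssim\|Q_iu\|_\infty\lesssim N^{-\alpha-s+\eps_0}Y.
$$
For the first term, take $R:=\rho^{-1/2}N^{a_{i-1}}$. Then $|h|R=\rho^{1/2}$, and
\begin{align*}
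\|\delta_hg\|_\infty&\lesssim\|\delta_hS^{i-1}_RQ_iu\|_\infty+\|u-S^{i-1}_Ru\|_\infty\\
&\lesssim\rho^{1/2}N^{-\alpha-s}A_i+R^{-(\alpha+s)/a_{i-1}}A_{i-1}\lesssim\rho^\theta N^{-\alpha-s}A_{\le i}.
\end{align*}
This proves \eqref{E3}. Add \eqref{E1} and \eqref{E3}, sum over $\psi$, and take the supremum over $k\ge1$. Since $\|\cR_0^iu\|_\infty\lesssim Y$, we obtain \eqref{Tri}.

(iv) \emph{Induction along the chain.} We prove that $A_{\le i}\le C_i(A_{>i}+Y)$ for $0\le i\le n$, with $C_0=0$. If this holds for $i-1$, then
$$
A_{\le i}\le(1+C_{i-1})A_i+C_{i-1}(A_{>i}+Y).
$$
Insert \eqref{Tri} and choose $\rho$ so that $(1+C_{i-1})C\rho^\theta\le1/2$. As $A_{\le i}$ is finite, the claim for $i$ follows. For $i=n$ it says that $\|u\|_{\alpha+s}\lesssim Y$, and \eqref{Int} finishes the proof.
\end{proof}

As in \cite{HWZ}, we obtain additional regularity in $x_j$ by applying the basic estimate to $\cR^j_ku$.

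\begin{lemma}\label{LeB}
Under the assumptions of Theorem \ref{ThMix}, let $u\in L^\infty([0,T];\sC^{2+\beta})$ be a solution of \eqref{PDE}. Then the left side of \eqref{Mix} is $\lesssim\sum_j\|f\|_{s_j;j}+\|u\|_\infty$.
\end{lemma}
\begin{proof}
The norms $\|u\|_{\alpha+s_j;j}$ are finite, since $(\alpha+s_j)/a_j\le2+\beta$. The terms with $j=1$ in \eqref{Mix} are $\lesssim\|u\|_{\alpha+\beta}$, which is controlled by Lemma \ref{LeA}.

Choose $\eps_1\in(0,\eps_0]$ such that $\alpha+s_l-\eps_1>a_l$ whenever $s_l>a_{l-1}$, and put $Y:=\sum_l\|u\|_{\alpha+s_l-\eps_1;l}$. Then $\|\nabla_lu\|_\infty\lesssim Y$ for all such $l$. We claim that, for $j\ge2$,
\begin{equation}\label{Com2}
\|[\cR^j_k,\sA]u\|_\infty\lesssim2^{-ks_j}Y.
\end{equation}
Let $p_k$ be the kernel of $\cR^j_k$. At $z$, the commutator equals
$$
\int_{\mR^{d_j}}p_k(h)\Big(\big(\sL^{\nu_{t,z+h}-\nu_{t,z}}u\big)(z+h)+\sum_l\delta_hb_l(z)\cdot\nabla_lu(z+h)\Big)\dif h.
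$$
Summing Lemma \ref{LeL} over the blocks $\cR^1_{k'}u$ gives $\|\sL^\nu u\|_\infty\lesssim\nn\nu Y$. Thus, by \eqref{Hs}, the first term and all terms with $s_l>a_{l-1}$ are $\lesssim2^{-ks_j}Y$. This covers case (b). In case (a), only the term $l=j=2$ remains. Freeze $x_1$ and apply Lemma \ref{LeF} in the single block $x_2$ (its proof is unchanged) to each $\cR^2_{k'}u$, with $\sigma:=s_2\vee\sigma_2\ge1+\vartheta$. We get the bound
$$
C\sum_{k'\ge0}(2^k\vee2^{k'})^{-\sigma}2^{k'(1+\alpha)}\|\cR^2_{k'}u\|_\infty
\lesssim2^{-ks_2}Y\sum_{k'\ge0}2^{k'(1+\eps_1-\sigma)}\lesssim2^{-ks_2}Y.
$$
So \eqref{Com2} holds.

The function $\cR^j_ku$ solves \eqref{PDE} with source $\cR^j_kf+[\cR^j_k,\sA]u$, and $\|\cR^j_ku\|_\infty\le2^{-ks_j}Y$. Lemma \ref{LeA} with $s=0$ gives
$$
2^{k\alpha}\|\cR^j_ku\|_\infty\lesssim\|\cR^j_ku\|_\alpha\lesssim2^{-ks_j}\big(\|f\|_{s_j;j}+Y\big).
$$
Take the supremum over $k$, sum over $j$, and absorb $Y$ by \eqref{Int}.
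\end{proof}

To construct solutions we use the following result of Krylov and Priola \cite{KP}. Consider a second order operator in nondivergence form with coefficients measurable in $t$. Suppose that its leading coefficients are bounded and uniformly elliptic, and that its drift is locally bounded. Suppose that all coefficients are $\beta$-H\"older in $z$ for increments of length at most $1$, uniformly in $(t,z)$. Then, for each source in $L^\infty([0,T];\sC^\beta)$, the Cauchy problem with zero initial data has a unique solution in $L^\infty([0,T];\sC^{2+\beta})$, and the solution operator between these spaces is bounded.

\begin{proof}[Proof of Theorems \ref{ThChain} and \ref{ThMix}]
(i) \emph{Uniqueness.} Let $u$ be a solution with $f=0$. By Lemma \ref{LeA}, $\|u\|_\alpha\lesssim\|u\|_\infty$. Let $Q:=\prod_lS^l_{N^{a_l}}$. By \eqref{Com} with $s=0$, \eqref{Main} and \eqref{LP2}, we have $\|[Q,\sA]u\|_\infty\lesssim\|u\|_\alpha$ uniformly in $N$. Lemma \ref{LeMax} gives $\|Qu\|_\infty\lesssim T\|u\|_\infty$. Letting $N\to\infty$, we see that $u=0$ if $T$ is small. The general case follows by iteration in time.

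(ii) \emph{Regularized equation.} We may assume that $f$ is real; the bound for $\|u\|_\infty$ with complex $f$ follows by considering $\mathrm{Re}(\e^{\ii\theta}f)$. Mollify $\nu$, $b$ and $f$ in $z$ at scale $\eps\in(0,1)$. The assumptions are preserved, with $c_0$ replaced by a fixed multiple. Consider
$$
\p_tu^\eps=(\sA^\eps+\eps\Delta)u^\eps-\lambda u^\eps+f^\eps,\qquad u^\eps(0)=0.
$$
For $\alpha=2$, the result of \cite{KP} gives a solution in $L^\infty([0,T];\sC^{2+\beta})$. For $\alpha<2$, fix $\alpha'\in(\alpha,2)$. Then $\|\sL^\nu\varphi\|_\infty\lesssim\nn\nu\|\varphi\|_{\sC^{\alpha'}}$ by Lemma \ref{LeL}, and $\nu^\eps$ is Lipschitz in $z$. Hence, for any $\eps'>0$,
$$
\|\sL^\eps\varphi\|_{\sC^\beta}\le\eps'\|\varphi\|_{\sC^{2+\beta}}+C_{\eps,\eps'}\|\varphi\|_\infty.
$$
The proof of Lemma \ref{LeMax} uses no lower bound on $\nu$. So this inequality, \cite{KP} and Lemma \ref{LeMax} give an a priori bound in $\sC^{2+\beta}$ for the operators $\eps\Delta+b^\eps\cdot\nabla+\tau\sL^\eps$, uniformly in $\tau\in[0,1]$. The method of continuity produces $u^\eps\in L^\infty([0,T];\sC^{2+\beta})$.

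(iii) \emph{Passage to the limit.} By Lemma \ref{LeMax}, $\|u^\eps\|_\infty\le T_\lambda\|f\|_\infty$. By Lemmas \ref{LeA}, \ref{LeB} and Remark \ref{ReVis}, the functions $u^\eps$ satisfy the asserted estimates uniformly in $\eps$. In particular they are equicontinuous in $z$. With $Q$ as in (i), $Qu^\eps$ is locally Lipschitz in $t$ uniformly in $\eps$, and $\|u^\eps-Qu^\eps\|_\infty\lesssim N^{-\alpha}\|u^\eps\|_\alpha$. So a subsequence converges locally uniformly to a function $u$, which inherits the estimates. Each term of the series \eqref{Ser} for $\sA^\eps u^\eps$ converges to the corresponding term for $\sA u$. By Lemma \ref{LeCom}, the tested series converge geometrically, uniformly in $\eps$ and $t$. Therefore $u$ is a solution.
\end{proof}

\begin{remark}\rm
For $n\ge3$, Theorems \ref{ThChain} and \ref{ThMix} cover equal exponents and the range $a_{j-1}<s_j<a_j$. We make no claim about other combinations of exponents.
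\end{remark}

\section{Sharpness of the assumptions}

In this section all blocks have dimension one and $\lambda=0$. We take $\sL=\Delta_{x_1}^{\alpha/2}$, the generator of a symmetric $\alpha$-stable process $L$.

\begin{theorem}\label{ThSharp}
Let $\alpha\in(0,2]$ and $T=1$.
\begin{enumerate}[\rm(i)]
\item If $0<\gamma<\beta<1$, then \eqref{Sch} fails for $b^{(1)}=v$ and $b^{(2)}=0$.
\item Let $1\le i\le n$ with $a_{i-1}>0$, that is, $i\ge2$ or $\alpha<1$. Let $f=\tanh x_i$. For every $\theta>0$ there are smooth functions $F_\eps:\mR\to\mR$, $\eps\in(0,1)$, with $F_\eps(0)=0$ and uniformly bounded $(a_{i-1}/a_i)$-H\"older seminorms, such that the solutions $u^\eps$ for the drift
$$
b_l=x_{l-1}\quad(l\ne i),\qquad b_i=x_{i-1}+F_\eps(x_i),\qquad x_0:=0,
$$
satisfy $\|u^\eps\|_{\theta;i}\to\infty$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

Part (ii) says that at the critical exponent $\sigma_i=a_{i-1}$, no H\"older exponent of $u$ is preserved for all values of $c_0$. For $n=2$, the case $i=1$ rules out $\alpha+\beta\le1$ and the case $i=2$ rules out $\sigma\le1$. Hence all three conditions in \eqref{Range} are necessary.

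Part (i) adapts the example of Dong and Wang \cite{DW}, given for $\alpha=2$. Part (ii) is an endpoint version of the Peano-type examples of \cite{TTW,CM,MM}, which show weak nonuniqueness strictly below the critical exponent.

\begin{proof}
(i) Let $\xi=N^{1+\alpha}$ and $f=\e^{\ii\xi x}$. The norm of $f$ in \eqref{Sch} is $\lesssim N^\gamma$. A direct computation gives
$$
u(1,x,v)=N^{-\alpha}\e^{\ii\xi x}J_N(Nv),\qquad J_N(y):=\int_0^{N^\alpha}\e^{\ii yr-r^{1+\alpha}/(1+\alpha)}\dif r.
$$
The functions $J_N$ converge uniformly to a nonzero function $J$ that vanishes at infinity. Thus the third difference $\delta_1^3J$ is not identically zero. Taking third differences in $v$ with step $1/N$, we obtain $\|u(1)\|_{\bC^{\alpha+\beta}_v}\gtrsim N^\beta$ for large $N$. This contradicts \eqref{Sch}.

(ii) We may assume $\theta<a_i$. We first find an event of large enough probability on which the noise is small. Choose $M$ so large that
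$$
\mP\Big(\sup_{t\le1}|L_t|\le M\Big)\ge2^{-\theta/(2\alpha)}.
$$
Let $t_{-1}=0$, $t_k=2^k\eps^\alpha$ and $k_*=\lceil\alpha\log_2(1/\eps)\rceil$. Let $\Omega_\eps$ be the event that
$$
\sup_{t_{k-1}\le t\le t_k}|L_t-L_{t_{k-1}}|\le Mt_k^{1/\alpha}\qquad\text{for }0\le k\le k_*.
$$
By scaling and independence, $\mP(\Omega_\eps)\ge c\eps^{\theta/2}$. Summing a geometric series, we find that on $\Omega_\eps$,
$$
|L_t|\le M_1(\eps^\alpha+t)^{1/\alpha}\quad\text{for }t\le1,
$$
with $M_1$ independent of $\eps$. Let $I$ be the $(i-1)$-fold time integral of $L$, and put $y(t):=(\eps^\alpha+t)^{a_i/\alpha}$. Then $|I_t|\le M_1y(t)$ on $\Omega_\eps$ for $t\le1$.

Set $p:=a_{i-1}/a_i\in(0,1)$, $K:=2a_i(M_1+2)/\alpha$ and
$$
F_\eps(x):=Kx(x^2+\eps^{2a_i})^{(p-1)/2}.
$$
This function is odd and increasing. It is uniformly $p$-H\"older, since $F_\eps'(x)\le K|x|^{p-1}$. As $y\ge\eps^{a_i}$ and $y^p=\frac\alpha{a_i}y'$,
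$$
F_\eps(y(t))\ge\tfrac K2y(t)^p=(M_1+2)y'(t).
$$
Let $z^\pm$ have $i$-th coordinate $\pm(M_1+2)\eps^{a_i}$ and all other coordinates zero. The $i$-th coordinate of the process with generator $\sA$ started at $z^\pm$ solves
$$
X^\pm_t=\pm(M_1+2)y(0)+\int_0^tF_\eps(X^\pm_r)\dif r+I_t.
$$
The coefficients are smooth with bounded derivatives, so $u^\eps(1,z^\pm)=\mE\int_0^1\tanh X^\pm_t\,\dif t$. Since $F_\eps$ is Lipschitz, $X^+\ge X^-$ always.

On $\Omega_\eps$, if $t\le1$ and $X^+\ge y$ on $[0,t)$, then
$$
X^+_t\ge(M_1+2)y(t)-M_1y(t)=2y(t).
$$
By right continuity, there is no first time in $[0,1]$ at which $X^+\le y$. So $X^+>y$ on $[0,1]$, and likewise $X^-<-y$. Consequently
$$
u^\eps(1,z^+)-u^\eps(1,z^-)\ge2\mP(\Omega_\eps)\int_0^1\tanh(t^{a_i/\alpha})\dif t\ge c\eps^{\theta/2}.
$$
As $|z^+-z^-|\le C\eps^{a_i}$, this gives $\|u^\eps\|_{\theta;i}\ge c\eps^{-\theta/2}$.
\end{proof}

\begin{remark}\rm
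Uniform invertibility of $\nabla_vb^{(1)}$ cannot replace {\bf(H3)}. Take $b^{(2)}=0$, $b^{(1)}=\mathrm{sgn}(\sin kt)\,v$ and $f=\e^{\ii\xi x}$. With $\Pi_{r,t}:=\int_r^t\mathrm{sgn}(\sin kr')\dif r'$, the solution is
$$
u(t,x,v)=\int_0^t\exp\Big(\ii\xi(x+\Pi_{r,t}v)-\int_r^t|\xi\Pi_{r,r'}|^\alpha\dif r'\Big)\dif r.
$$
It tends to $t\e^{\ii\xi x}$ as $k\to\infty$, so there is no uniform gain of regularity in $x$.
\end{remark}

\section{Degenerate SDEs with H\"older drifts}

Let $L$ be a rotationally invariant $\alpha$-stable process in $\mR^{d_1}$, with L\'evy measure $|w|^{-d_1-\alpha}\dif w$ and compensated jump measure $\tilde N$. Consider the following SDE in $\mR^m$:
\begin{equation}\label{SDE}
\dif Z_t=b(t,Z_t)\dif t+\big(\Sigma(t,Z_{t-})\dif L_t,0,\dots,0\big),\qquad Z_0=z.
\end{equation}

\begin{theorem}\label{ThSDE}
Let $\alpha\in(0,2)$. Assume that $\Sigma$ and $\Sigma^{-1}$ are bounded and that $\Sigma$ is Lipschitz in $z$, uniformly in $t$. Assume that $|b(t,0)|\le c_0$, that $b_i$ does not depend on $x_j$ for $j<i-1$, and that {\bf(H3)} holds. Suppose that for each $j$ there is $s_j\in(a_j-\alpha/2,a_j)$ with
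$$
|\delta_hb(t,z)|\le c_0|h|^{s_j/a_j},\qquad h\in\mR^{d_j},\ |h|\le1.
$$
Then pathwise uniqueness holds for \eqref{SDE}.
\end{theorem}

For $n=2$ the H\"older exponents must exceed $1-\frac\alpha2$ in $v$ and $\frac{2+\alpha}{2(1+\alpha)}$ in $x$. These are the thresholds of \cite[Theorem 7.1]{HWZ}, now for every $\alpha$. We do not claim that they are optimal in the degenerate variables; see \cite{LMP} for results below them in special situations.

\begin{proof}
We use Zvonkin's transformation \cite{Zv}, as in \cite{HWZ}. Fix $T>0$ and $R\ge1$. Let $\nu_{t,z}$ be the image of $\1_{|w|\le R}|w|^{-d_1-\alpha}\dif w$ under $w\mapsto\Sigma(t,z)w$. It has density
$$
\1_{|\Sigma^{-1}w|\le R}\,|\det\Sigma|^{-1}|\Sigma^{-1}w|^{-d_1-\alpha},
$$
from which one sees that $z\mapsto\nu_{t,z}$ is bounded and Lipschitz in the norm $\nn\cdot$. The assumptions of Theorem \ref{ThMix}(b) hold with $\beta=s_1$ and $\vartheta=\alpha/2$. After reversing time, we obtain for $\lambda\ge1$ a vector-valued solution of
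$$
\p_tU+\sA U-\lambda U+\chi(\cdot/R)b=0,\qquad U(T)=0.
$$
It satisfies $\|U\|_\infty\le C/\lambda$, $\|U\|_{\alpha+s_j;j}\le C$ and $\|\cR^j_kU\|_\alpha\le C2^{-ks_j}$. Here and below constants may depend on $R$ and $T$, but not on $\lambda$.

Choose $\theta\in(\alpha/2,1)$ with $\theta<s_j-a_{j-1}$ for all $j$. In particular $\theta<\alpha$. By Bernstein's inequality and interpolation,
$$
\|\nabla_j\cR^j_kU\|_{\theta;1}\lesssim2^{ka_j}\|\cR^j_kU\|_\infty^{1-\theta/\alpha}\|\cR^j_kU\|_{\alpha;1}^{\theta/\alpha}\lesssim2^{k(a_{j-1}-s_j+\theta)}.
$$
This is summable in $k$, so $\nabla U$ is $\theta$-H\"older in $x_1$. Since $\alpha+s_j>a_j$, by \eqref{Int} we can fix $\lambda$ so large that $\|\nabla U\|_\infty\le1/2$. Put
$$
\Phi(t,z):=z+U(t,z),\qquad \Psi(t,z,w):=\Phi(t,z+\Sigma(t,z)w)-\Phi(t,z).
$$
Then, for $|w|\le R$,
$$
|\Phi(t,z)-\Phi(t,z')|\ge\tfrac12|z-z'|,\qquad |\Psi(t,z,w)-\Psi(t,z',w)|\lesssim|w|^\theta|z-z'|.
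$$

Let $Z,Z'$ be two solutions with the same noise and starting point. Let $\zeta$ be the minimum of $T$, the first time that $|Z|\vee|Z'|\ge R$, and the first time that $L$ has a jump larger than $R$. It\^o's formula applies to $\Phi$ by spatial mollification, because $\nabla U$ is H\"older continuous and $\|U\|_{\alpha+\beta;1}<\infty$. For $t<\zeta$ it gives
$$
\Phi(t,Z_t)=\Phi(0,z)+\lambda\int_0^tU(r,Z_r)\dif r+\int_0^t\!\!\int_{|w|\le R}\Psi(r,Z_{r-},w)\tilde N(\dif r,\dif w),
$$
and the same holds for $Z'$. By It\^o's isometry, the bounded function $\varphi(t):=\mE[|Z_t-Z_t'|^2\1_{t<\zeta}]$ satisfies
$$
\varphi(t)\lesssim\Big(\lambda^2+\int_{|w|\le R}|w|^{2\theta-d_1-\alpha}\dif w\Big)\int_0^t\varphi(r)\dif r.
$$
The integral in $w$ is finite because $2\theta>\alpha$. Hence $\varphi=0$. Letting $R\to\infty$ and then $T\to\infty$, we conclude that $Z=Z'$.
\end{proof}

\end{document}
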